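\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\PoS}{\operatorname{PoS}}
\newcommand{\Uopt}{U_{\mathrm{opt}}}
\newcommand{\vs}{v_{\mathfrak{s}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Exact Price of Stability in Search Games\\ with Asymmetric Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Privately informed players search for a hidden prize. Bavly, Heller and Schreiber showed that some equilibrium attains the first-best social payoff if payoffs are ordinally consistent and solitary-search dominant. We drop both assumptions. We bound the price of stability of every search game by an explicit index, which equals one under their assumptions. The bound gives the exact worst case for every number of players and every class of games defined by restricting the players' pairwise comparisons. It also yields an exact formula for common values under any sharing rule. The first best is attained whenever their two conditions hold for a single designated searcher of each location in some optimal profile. Search costs may depend on the location.
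\end{abstract}

\section{Introduction}

We study how much society loses when competing, privately informed players decide for themselves where to look for a discovery. The setting is the search game of \citet{BHS}, henceforth BHS. A prize lies in one of finitely many locations. Each of $n$ players learns which cell of her information partition contains it, and then searches a limited number of locations. A finder's reward falls with the number of finders, whereas society needs only one finder.

The main theorem of BHS says that some pure equilibrium is socially optimal under two conditions. \emph{Ordinal consistency} asks that a lone searcher never reverse society's ranking of two locations. \emph{Solitary-search dominance} asks that no player would give up a lone search in order to join others or to stay idle. The theorem is silent once one player violates one condition at one pair of locations, and this happens easily. For instance, if finders split the prize equally, the second condition fails whenever one location is more than twice as valuable, in expectation, as another in the same cell.

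Our first main result (Theorems \ref{thm:main} and \ref{thm:tight}) needs neither condition. It concerns the price of stability, the ratio of the first-best social payoff to that of the best equilibrium. We attach to each game an index $\lambda$, computed from chains of comparisons of the form ``some player prefers being one of $m'$ searchers at $y$ to being one of $m$ searchers at $x$.'' The price of stability is at most $\lambda$, and the conditions of BHS give $\lambda=1$. Conversely, every chain can be unfolded into a game that has the same number of players and no new comparisons, and in which the corresponding loss is unavoidable, even in correlated equilibrium. This determines the worst-case price of stability under any restriction on the comparisons.

The bound uses only the comparisons of one designated searcher per location. It therefore weakens the hypothesis of BHS even when the goal is the first best itself (Corollary \ref{cor:firstbest}). It also allows location-dependent costs, an extension that BHS suggested.

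Our second main result (Theorem \ref{thm:common}) gives the exact worst case for common values and costless search, under any rule for sharing the prize. Suppose, for example, that finders split the prize equally, and that expected values within a cell differ by a factor of at most $\rho>1$. Then the worst-case price of stability is
\begin{equation}\label{eq:equal}
1+\left(1+\frac1{k_1}+\frac1{k_1k_2}+\frac1{k_1k_2k_3}+\cdots\right)^{-1},
\qquad k_0=1,\quad k_j=\min\{n,\lceil\rho k_{j-1}\rceil-1\}.
\end{equation}
For $\rho\le2$ the series diverges, and we recover the conclusion of BHS. For $\rho>n$ the formula gives $2-1/n$, the known guarantee for all equilibria of equal-sharing covering games.\footnote{See \citet{Vetta} for the bound $2$, \citet{Gairing} for covering games, and \citet{Nakajima} for the bound $2-1/n$ in a search model.} The formula settles the whole range in between, where asymmetric information turns out to be strictly worse than symmetric information.

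The proof of the upper bound selects an equilibrium by an ascending auction in which players bid the size of the crowd that they will tolerate. The auction adapts the procedures of \citet{GS} and \citet{KC}. It also answers a question left open by BHS: adding a player never harms the best equilibrium, whatever the payoffs.

\paragraph{Structure}
Section \ref{sec:model} describes the model. Section \ref{sec:best} proves the general bound and shows that it is tight. Section \ref{sec:common} treats common values. Section \ref{sec:hard} shows that recognizing the games with a socially optimal equilibrium is NP-complete. Section \ref{sec:conclusion} discusses related work and open problems. The longer proofs are in the appendix.

\section{Model}\label{sec:model}

\paragraph{Setup}
There are $n$ players and a finite set $\Omega$ of locations, with a common prior $\mu$. Player $i$ has a partition $\Pi_i$ of $\Omega$ into cells of positive probability. She observes the cell that contains the prize, and searches at most $K_i\ge1$ of its locations. The players move once and simultaneously.

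An \emph{agent} is a pair $a=(i,\pi)$ with $\pi\in\Pi_i$. We write $\pi_a=\pi$ and $K_a=K_i$. Each location lies in the cells of exactly $n$ agents. A set $X\subseteq\pi_a$ is \emph{feasible} for $a$ if $|X|\le K_a$. A (pure) profile $s$ specifies a feasible set $s_a$ for each agent, and $m_s(x)=|\{a:x\in s_a\}|$ is the \emph{crowd} at $x$. We write $X+x$ and $X-x$ for adding and removing an element.

\paragraph{Rewards and Costs}
If player $i$ is one of $m$ finders at $x$, she receives $v_i^m(x)\ge0$, which is weakly decreasing in $m\in\{1,\dots,n\}$. The expected reward of her agent $a$ is $r_a(x,m)=\mu(x)v_i^m(x)$. Searching $X$ has an expected cost $C_a(X)$. In BHS,
\[
C_a(X)=\mu(\pi_a)\,c_i(|X|),
\]
where $c_i$ is convex and weakly increasing and $c_i(0)=0$. We call such costs \emph{standard}.

We allow any costs that satisfy the following form of the gross substitutes condition of \citet{KC}. For $p\in\mathbb R^{\pi_a}$, let $D_a(p)$ be the feasible set that maximizes $\sum_{x\in X}p_x-C_a(X)$, whenever the maximizer is unique.
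\begin{itemize}
\item[(S)] If $q\le p$, both $D_a(p)$ and $D_a(q)$ are defined, $x\in D_a(p)$ and $q_x=p_x$, then $x\in D_a(q)$.
\end{itemize}
Standard costs satisfy (S), by Lemma \ref{lem:standard} in the appendix. So do standard costs plus an arbitrary agent-specific charge for each location searched, because such charges only shift $p$.

\paragraph{Equilibrium and Social Payoff}
Agent $a$ earns $\sum_{x\in s_a}r_a(x,m_s(x))-C_a(s_a)$, and a player earns the sum of her agents' payoffs. Her cells are disjoint, so $s$ is a Nash equilibrium if and only if every agent best-responds. As in BHS, equilibria are pure unless stated otherwise.

Society gains $\vs(x)\ge0$ if the prize is found at $x$. Put $w(x)=\mu(x)\vs(x)$. The social payoff and the first-best payoff are
\[
U(s)=\sum_{x:\,m_s(x)\ge1}w(x),\qquad \Uopt=\max_sU(s).
\]
The \emph{price of stability} $\PoS(G)$ of a game $G$ is the least $t\ge1$ such that $\Uopt\le t\,U(s)$ for some equilibrium $s$. It is $\infty$ if there is no such $t$.

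\paragraph{Comparisons}
For distinct $x,y\in\pi_a$, write $(x,m)\prec_a(y,m')$ if
\[
r_a(x,m)-C_a(T+x)<r_a(y,m')-C_a(T+y)
\]
for some $T\subseteq\pi_a\setminus\{x,y\}$ with $|T|<K_a$. With standard costs this just says that $r_a(x,m)<r_a(y,m')$. We represent idleness by a symbol $\bot$ with $w(\bot)=0$. We write $(x,m)\prec_a(\bot,1)$ if $r_a(x,m)<C_a(T+x)-C_a(T)$ for some $T\subseteq\pi_a-x$ with $|T|<K_a$.

\begin{defn}
Agent $a$ is \emph{aligned at} $x\in\pi_a$ if $(x,1)\prec_a(y,m)$ implies that $y\ne\bot$, $m=1$ and $w(y)\ge w(x)$.
\end{defn}

In this notation, ordinal consistency says that $r_a(x,1)<r_a(y,1)$ implies $w(x)\le w(y)$. Solitary-search dominance says that $r_a(x,1)\ge r_a(y,2)$ and $r_a(x,1)\ge\mu(\pi_a)(c_i(K_i)-c_i(K_i-1))$. BHS impose both for all $a$ and all $x,y\in\pi_a$. Their hypotheses thus make every agent aligned at every location of her cell.

\section{The Best Equilibrium}\label{sec:best}

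\subsection{Equilibria That Respect an Assignment}

An \emph{assignment} is a profile $o$ in which no location is searched twice. If $x\in o_a$, we call $a$ the \emph{owner} of $x$. Deleting duplicate searches from a socially optimal profile gives a socially optimal assignment.

In any equilibrium, an owner who has left her location does not wish to \emph{join} the crowd there. She may still wish to \emph{replace} one of its members. Her incentives and theirs then refer to different crowd sizes, so they cannot be linked. Our auxiliary result selects an equilibrium in which one nominal crowd size $h(x)$ serves both for the owner who leaves $x$ and for the agents who arrive there.

\begin{prop}\label{prop:auction}
For every assignment $o$ there are an equilibrium $s$ and a function $h:\Omega\to\{1,\dots,n\}$ with $m_s\le h\le m_s+1$ such that, for every agent $a$ and every $x\in o_a\setminus s_a$,
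\begin{itemize}
\item[(i)] $(x,h(x))\prec_a(y,h(y))$ for all $y\in s_a\setminus o_a$, and
\item[(ii)] $(x,h(x))\prec_a(\bot,1)$ if $|s_a|<K_a$.
\end{itemize}
\end{prop}

\begin{proof}[Sketch of proof; see Appendix \ref{app:auction} for the full proof]
Each agent holds a bid for each location, initially one. She chooses her searches as if each crowd were equal to her bid. Whenever a crowd exceeds the lowest bid in it, a lowest bidder must raise her bid, and ties are resolved in favor of the owner. In the end each agent weakly overestimates the crowds where she searches and weakly underestimates those she would meet elsewhere, so she best-responds. The owner's priority ensures that all other searchers of her location bid at least as much as she does. This gives the common number $h(x)$.
\end{proof}

\subsection{A Bound on the Price of Stability}

\begin{defn}\label{def:chain}
A \emph{chain} consists of a number $e\in\{0,1\}$ and a sequence
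\[
(x_0,m_0)\prec_{a_1}(x_1,m_1)\prec_{a_2}\cdots\prec_{a_J}(x_J,m_J),\qquad J\ge1,
\]
such that the \emph{branching numbers} $b_j=\min\{m_j,n-1\}$ for $1\le j<J$ and $b_J=m_J-e$ are positive. Locations and agents may repeat. With $\theta_j=1/(b_1\cdots b_j)$, put
\[
B=\sum_{j=1}^J\theta_jw(x_j),\qquad A=w(x_0)+B-(1-e)\theta_Jw(x_J).
\]
The \emph{index} $\lambda(G)$ is the least $\lambda\ge1$ such that $A\le\lambda B$ for all chains with $m_0=1$, and it is $\infty$ if there is no such $\lambda$.

Given an assignment $o$, an \emph{owners' chain} is a chain in which $a_j$ owns $x_{j-1}$ for every $j$. The index $\lambda(G,o)$ is defined in the same way from the owners' chains alone. Thus $\lambda(G,o)\le\lambda(G)$.
\end{defn}

To interpret a chain, picture a tree whose vertices of height $j$ are copies of $x_j$, each with $b_j$ children. Every vertex below the root has an owner, who can search either that vertex or its parent. If $e=1$, the root also has an owner, who stays there. The social payoff per leaf is $A$ when all owners stay, and $B$ when those below the root move up.

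\begin{thm}\label{thm:main}
Let $G$ be any search game, and let $o$ be an assignment with $\lambda(G,o)<\infty$. Then there is an equilibrium $s$ with $U(o)\le\lambda(G,o)\,U(s)$. In particular, every search game satisfies
\[
\PoS(G)\le\lambda(G).
\]
\end{thm}

\begin{proof}
Put $\lambda=\lambda(G,o)$. Let $\varphi(x,m)\in[0,\infty]$ be the infimum of
\[
(\lambda-1)B+(1-e)\theta_Jw(x_J)
\]
over the owners' chains that start at $(x,m)$. The inequalities $A\le\lambda B$ say exactly that
\begin{equation}\label{eq:base}
\varphi(x,1)\ge w(x).
\end{equation}
If $a$ owns $x$ and $(x,m)\prec_a(y,m')$, then
\begin{align}
m'\,\varphi(x,m)&\le\lambda w(y),\label{eq:open}\\
(m'-1)\,\varphi(x,m)&\le(\lambda-1)w(y),\label{eq:closed}\\
\min\{m',n-1\}\,\varphi(x,m)&\le(\lambda-1)w(y)+\varphi(y,m')\qquad(y\ne\bot).\label{eq:continue}
\end{align}
The first two inequalities come from the one-step chains with $e=0$ and $e=1$. The third comes from placing this step in front of an arbitrary owners' chain that starts at $(y,m')$. By \eqref{eq:open}, $\varphi(x,m)$ is finite, so the other two are trivial when their left coefficient is zero.

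Take $s$ and $h$ from Proposition \ref{prop:auction}, and set $h(\bot)=1$. Let $R=\bigcup_a(o_a\setminus s_a)$ be the set of locations left by their owners. Define $\sigma$ on $R$ agent by agent. If $|s_a|\ge|o_a|$, let $\sigma$ map $o_a\setminus s_a$ injectively into $s_a\setminus o_a$. Otherwise $|s_a|<K_a$, and we let $\sigma$ map all of $o_a\setminus s_a$ to $\bot$. In both cases,
\[
(x,h(x))\prec_a(\sigma(x),h(\sigma(x)))\qquad\text{for }x\in o_a\setminus s_a.
\]
For $x\in R$ write $\varphi(x)=\varphi(x,h(x))$. By \eqref{eq:open}, this number is finite, and it is zero if $\sigma(x)=\bot$.

Let $y$ be searched under $s$. The locations in $\sigma^{-1}(y)$ have distinct owners, each of whom searches $y$ and does not own it. Hence
\[
|\sigma^{-1}(y)|\le
\begin{cases}
h(y)&\text{if $y$ has no owner},\\
h(y)-1&\text{if $y$ is searched by its owner},\\
\min\{h(y),n-1\}&\text{if $y\in R$}.
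\end{cases}
\]
Applying \eqref{eq:open}, \eqref{eq:closed} and \eqref{eq:continue} in the respective cases gives
\[
\sum_{x\in\sigma^{-1}(y)}\varphi(x)\le\lambda w(y)-\one_{\{y\text{ is owned}\}}\,w(y)+\one_{\{y\in R\}}\,\varphi(y).
\]
This also holds when $\sigma^{-1}(y)$ is empty, since the right side is nonnegative.

Sum over all searched $y$. The left sides add up to $\sum_{x\in R}\varphi(x)$, so the terms $\varphi(y)$ with $y\in R$ searched cancel. Every owned location that is not searched belongs to $R$. Therefore
\[
\sum_{x\text{ owned, not searched}}\varphi(x)+\sum_{y\text{ owned and searched}}w(y)\le\lambda U(s).
\]
An unsearched location has $h(x)=1$, so by \eqref{eq:base} the left side is at least $U(o)$. For the last claim, take $o$ to be socially optimal.
\end{proof}

The first consequence contains Theorem 1 of BHS.

\begin{cor}\label{cor:firstbest}
Suppose that, in some socially optimal assignment, every owner is aligned at the locations that she owns. Then there is a socially optimal equilibrium.
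\end{cor}

\begin{proof}
Consider an owners' chain with $m_0=1$. By induction, $m_j=1$ and $w(x_j)\ge w(x_{j-1})$ for all $j$. Hence $e=0$, $\theta_J=1$ and $A\le B$. So $\lambda(G,o)=1$.
\end{proof}

\begin{example}
Three players have unit capacities and no costs, and finders split a prize of value one. The locations $x_1,x_2,x_3$ have probabilities $0.7$, $0.2$ and $0.1$. Player 1 is uninformed, while players 2 and 3 know whether the prize is at $x_1$. Solitary-search dominance fails, because player 1 prefers sharing $x_1$ to searching alone elsewhere. Corollary \ref{cor:firstbest} applies, with $x_i$ assigned to player $i$.
\end{example}

\begin{rem}\label{rem:lp}
The index is the value of a linear program. Namely, $\lambda(G)$ is the least $\lambda\ge1$ for which some $\varphi:\Omega\times\{1,\dots,n\}\to[0,\infty)$ satisfies \eqref{eq:base} at all locations and \eqref{eq:open}--\eqref{eq:continue} for all comparisons. Indeed, induction on $J$ shows that any such $\varphi$ is bounded by the infimum in the proof, taken over all chains. Conversely, that infimum is a solution once its infinite values, which occur only on the larger side of these inequalities, are replaced by large numbers.
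\end{rem}

\subsection{Tightness of the Bound in Theorem \ref{thm:main}}

The \emph{pattern} $P(G)$ records the comparisons of $G$ in terms of social values and crowds only. It contains $(w(x),m;w(y),m')$ whenever $(x,m)\prec_a(y,m')$ for some agent $a$ and location $y$. It contains $(w(x),m;\bot)$ whenever $(x,m)\prec_a(\bot,1)$ for some $a$.

A class of $n$-player games is \emph{ordinal} if it consists of all the games whose patterns lie in some prescribed set. For example, requiring every agent to be aligned everywhere defines an ordinal class.

\begin{thm}\label{thm:tight}
Let $G$ be an $n$-player search game, and let $1\le t<\lambda(G)$. There is an $n$-player search game $H$, with unit capacities and standard costs, such that $P(H)\subseteq P(G)$ and the first-best payoff of $H$ exceeds $t$ times the expected social payoff of every correlated equilibrium of $H$.\footnote{A correlated equilibrium is a distribution over profiles, drawn independently of the prize's location, from which no player gains by any rule for modifying her recommended strategy. Pure and mixed Nash equilibria are special cases.} Consequently, every ordinal class $\mathcal G$ satisfies
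\[
\sup_{G\in\mathcal G}\PoS(G)=\sup_{G\in\mathcal G}\lambda(G).
\]
\end{thm}

\begin{proof}[Sketch of proof; see Appendix \ref{app:forest} for the full proof]
Take a chain with $m_0=1$ and $A>tB$, and build many copies of the tree described after Definition \ref{def:chain}. The owners of the leaves crowd the locations of height one. This pushes the owners of those locations upward, and so on. The branching numbers ensure that each location lies in at most $n$ cells, so the cells can be divided among $n$ players. Completing the players' partitions adds a bounded number of searches, which is negligible when there are many trees.
\end{proof}

As an application, we relax both conditions of BHS by arbitrary amounts. Their theorem corresponds to $k=\alpha=1$.

\begin{cor}\label{cor:ordinal}
Fix $1\le k\le n$ and $\alpha\ge1$. Consider the $n$-player games in which $(x,1)\prec_a(y,m)$ always implies that $y\ne\bot$, $m\le k$ and $w(x)\le\alpha w(y)$. The supremum of their prices of stability is
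\[
\alpha\quad\text{if }k=1,\qquad\qquad\min\{1+k\alpha,\;n\alpha\}\quad\text{if }k\ge2.
\]
\end{cor}

\begin{proof}
The class is ordinal, so it suffices to find its largest index. Take a chain with $m_0=1$. If $k=1$, then all $m_j=1$ and $e=0$, so $A=\sum_{j<J}w(x_j)\le\alpha B$. If $k\ge2$, note that $w(x_0)\le\alpha w(x_1)\le\alpha b_1B$. When $b_1<n$, this gives $A\le(1+\alpha\min\{k,n-1\})B$. When $b_1=n$, we have $k=n$, $J=1$ and $e=0$, so $A=w(x_0)\le n\alpha B$. The upper bound follows.

For the lower bound, take three equally likely locations with $w(x_0)=\alpha$, $w(x_1)=1$ and $w(x_2)=0$, and costless search. Player 1 has cells $\{x_0,x_1\}$ and $\{x_2\}$. Her expected reward is one at $x_1$ with a crowd of at most $k$, and zero otherwise. Player 2, if present, has cells $\{x_0\}$ and $\{x_1,x_2\}$. Her expected reward is one when she is alone, and zero otherwise. Any other players have zero rewards. This game is in the class. With $e=0$, the chain $(x_0,1)\prec(x_1,k)$ has $A/B=k\alpha$, which settles $k=1$ and $k=n$. For $2\le k<n$, extending it to $(x_2,1)$ gives $A/B=1+k\alpha$.
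\end{proof}

The two conditions thus play different roles. A small violation of ordinal consistency causes a small loss. By contrast, with three or more players, allowing a player to prefer a crowd of two to a lone search raises the worst case from $1$ to $3$, even under ordinal consistency.

\subsection{Implications for Innovation Contests}

By Corollary \ref{cor:firstbest}, a designer who can recommend an equilibrium needs to correct the incentives of only one player at each location.

The designer may also control entry and information. BHS deduce from their theorem that admitting another player cannot harm the best equilibrium, and they ask whether this survives without their two conditions. It does.\footnote{For unit capacities, the monotonicity of crowds under entry is implicit in the inductive existence proof of \citet{Milchtaich}. See \citet{CDS} for a nonatomic counterpart.}

\begin{prop}\label{prop:entry}
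Let $G'$ be obtained from a search game $G$ by adding a player or, if costs are standard, by refining a player's partition. For every equilibrium $s$ of $G$ there is an equilibrium $s'$ of $G'$ with $m_{s'}(x)\ge m_s(x)$ for all $x$. In particular, $U(s')\ge U(s)$.
\end{prop}

The proof, in Appendix \ref{app:auction}, restarts the auction from $s$.

\section{Common Values}\label{sec:common}

A \emph{sharing rule} is a weakly decreasing function $f:\{1,\dots,n\}\to(0,1]$ with $f(1)=1$. For $\rho>1$, let $\mathcal G_n(f,\rho)$ be the class of $n$-player games with costless search in which $v_i^m=f(m)\vs$ for all $i$ and $m$, and $0<w(y)\le\rho w(x)$ whenever $x$ and $y$ lie in a common cell. Capacities and partitions are otherwise arbitrary. The theorem of BHS covers this class when $\rho f(2)\le1$. The class is not ordinal, but Theorem \ref{thm:main} is still exact for it.

Call an infinite sequence $m_0=1,m_1,m_2,\dots$ in $\{1,\dots,n\}$ \emph{admissible} if $\rho f(m_j)>f(m_{j-1})$ for all $j\ge1$. Define
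\begin{equation}\label{eq:sigma}
\Sigma=\inf\sum_{j=1}^\infty\frac1{m_1\cdots m_j\,f(m_j)},
\end{equation}
where the infimum is over admissible sequences.

\begin{thm}\label{thm:common}
For every $n$, every sharing rule $f$ and every $\rho>1$,
\[
\sup_{G\in\mathcal G_n(f,\rho)}\PoS(G)=1+\frac1\Sigma,
\]
where $1/\infty=0$. If $mf(m)$ is weakly increasing, the infimum in \eqref{eq:sigma} is attained by making each $m_j$ in turn as large as possible. In particular, for $f(m)=1/m$ the supremum is given by \eqref{eq:equal}.
\end{thm}

\begin{proof}[Sketch of proof; see Appendix \ref{app:common} for the full proof]
Rewards increase strictly along a chain, while values grow by a factor of at most $\rho$ per step. So the crowds are admissible, and $w(x_j)\ge w(x_0)/f(m_j)$. This bounds the index by $1+1/\Sigma$. Conversely, when $\Sigma$ is finite, some minimizing sequence increases strictly until it becomes constant. We build trees from it in which the reward rises only slightly from one height to the next.
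\end{proof}

\begin{example}
Let $n=3$, $f(m)=1/m$ and $2<\rho\le3$. Take a binary tree with four leaves of value $1$, two middle locations of value $2(1+\delta)$, and a root of value $3(1+\delta)^2$, where $\delta>0$ is small. One agent can search only the root. Every other location has an owner who can search it or its parent. In equilibrium each middle location has at least two searchers, since otherwise the owner of a leaf would move up. Hence the middle owners move to the root, and all leaves are empty. As $\delta\to0$, the ratio to the first best tends to $11/7$, which is the value of \eqref{eq:equal}.
\end{example}

The next table shows some values of \eqref{eq:equal}, rounded to three decimals.
\[
\begin{array}{l|ccccc}
&\rho\le2&\rho=2.1&\rho=3&\rho=4&\rho=10\\\hline
n=3&1&1.571&1.571&1.667&1.667\\
n=10&1&1.609&1.621&1.730&1.890\\
n\to\infty&1&1.609&1.622&1.733&1.899
\end{array}
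\]

Under the conditions of BHS, the price of stability is one whether or not information is symmetric. Outside those conditions the two cases separate.

\begin{cor}
Let $f(m)=1/m$ and $2<\rho\le n$. A game in $\mathcal G_n(f,\rho)$ in which all partitions are trivial has a price of stability of at most $2-1/k_1$. This is strictly less than \eqref{eq:equal}.
\end{cor}

\begin{proof}
Choose $s$ to maximize the potential $\sum_xw(x)\sum_{m=1}^{m_s(x)}1/m$ of \citet{Rosenthal} and, subject to that, the number of searched locations. A unilateral deviation changes the potential by the deviator's gain, so $s$ is an equilibrium. We may assume that some location is unsearched. Let $x^*$ be a most valuable one. All capacity is used, since otherwise someone could add $x^*$.

Moving one search from a searched location $y$ to $x^*$ shows that $w(y)\ge m_s(y)w(x^*)$, strictly so if $m_s(y)\ge2$. Hence $m_s(y)\le k_1$, and the searched locations are the most valuable ones. No profile searches more than $\sum_ym_s(y)$ locations, so
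\[
\Uopt-U(s)\le w(x^*)\sum_{y\text{ searched}}(m_s(y)-1)\le\Bigl(1-\frac1{k_1}\Bigr)U(s).
\]
Finally, $2\le k_1<k_2\le k_3\le\cdots$, so the series in \eqref{eq:equal} is smaller than $k_1/(k_1-1)$.
\end{proof}

\section{Recognizing When the First Best Is Attainable}\label{sec:hard}

Our results are exact for classes of games, but an individual game can do better than its index. One might hope for a simple necessary and sufficient condition for a given game to have a socially optimal equilibrium. Unless $\mathrm{P}=\mathrm{NP}$, no such condition can be checked efficiently, even just beyond the range covered by BHS.

\begin{prop}\label{prop:hard}
Fix $\rho>2$ and $f(m)=1/m$. Given $n$ and a game in $\mathcal G_n(f,\rho)$ with unit capacities and rational data, it is NP-complete to decide whether the game has a socially optimal equilibrium.
\end{prop}

The proof is in Appendix \ref{app:hard}. By contrast, with standard costs the index can be computed in polynomial time, by Remark \ref{rem:lp}.

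\section{Conclusion}\label{sec:conclusion}

We have bounded the loss in the best equilibrium of an arbitrary search game by chains of pairwise comparisons. The bound is exact for every ordinal class and for common values under every sharing rule. The main theorem of BHS is a case in which no chain causes a loss.

Once cells are treated as agents, a search game is a congestion game with player-specific payoffs. Pure equilibria of such games were obtained by \citet{Milchtaich} for single resources, by \citet{ARV} for matroids, and by \citet{HKP} for polymatroids. BHS use a related improvement-path argument, and their conditions ensure that no step of the path lowers the social payoff. Without those conditions, steps can be harmful, which is why we select the equilibrium by an auction.

The ingredients of the auction come from matching theory. Protecting an owner's claim is familiar from house allocation with existing tenants \citep{AS}. Stable assignments with priorities and crowding are studied by \citet{Copland} and \citet{PTZ}, and for unit capacities Proposition \ref{prop:auction} is close in spirit to their existence results. Our contribution is to turn this kind of stability into exact welfare bounds.

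Trees with locations as vertices and players as edges are a standard source of lower bounds in load balancing \citep{CFKKM}. \citet{KO} study the inefficiency of equal credit sharing among scientists, and \citet{RPM} study the price of stability of covering games with arbitrary action sets. The latter bounds do not use the dispersion of values within a cell, which drives Theorem \ref{thm:common}.

Two questions remain open. First, the lower bound in Theorem \ref{thm:common}, unlike that in Theorem \ref{thm:tight}, is proved only for pure equilibria. We do not know the exact worst case for common values when players may randomize. Second, we have kept the assumption of BHS that there is one prize and that its location determines all signals. With noisy signals or several prizes, a player is generally uncertain about the crowd that she will meet, and our auction does not apply.

\appendix
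\section*{Appendix: Formal Proofs}

\section{Proofs of Propositions \ref{prop:auction} and \ref{prop:entry} (The Auction)}\label{app:auction}

\begin{lem}\label{lem:standard}
Standard costs satisfy (S).
\end{lem}

\begin{proof}
Suppose that $q\le p$, $q_x=p_x$ and $x\in D_a(p)\setminus D_a(q)$. Every $y\in D_a(q)$ has $q_y>q_x$, since otherwise exchanging $y$ for $x$ would do at least as well. Hence $p_y>p_x$, and so $y\in D_a(p)$. Thus $|D_a(q)|<|D_a(p)|\le K_a$. Now $p_x$ exceeds the marginal cost of the last search in $D_a(p)$. By convexity, $q_x=p_x$ exceeds the cost of adding $x$ to $D_a(q)$, a contradiction.
\end{proof}

\paragraph{The Auction}
The input is a reference profile $z$ and initial \emph{bids} $\beta_a(x)\in\{1,\dots,n\}$ for all $a$ and $x\in\pi_a$. At given bids, the \emph{nominal payoff} of a feasible set $X$ is
\[
\sum_{x\in X}r_a(x,\beta_a(x))-C_a(X).
\]
For each agent fix numbers $\varepsilon_a(x)$ that have distinct subset sums, are positive on $z_a$, and are negative elsewhere. Take them so small that $\sum_x|\varepsilon_a(x)|$ is below every positive difference between two of her nominal payoffs, at any bids.

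The \emph{demand} of $a$ is $D_a(p)$, where $p_x=r_a(x,\beta_a(x))+\varepsilon_a(x)$. It is well defined: among the sets with the highest nominal payoff, it is the one with the largest sum of $\varepsilon_a$. The \emph{rank} of $a$ at $x$ is $\beta_a(x)+\frac12$ if $x\in z_a$, and $\beta_a(x)$ otherwise.

Repeat the following step as long as possible. Choose a location $x$ at which the number of demanders exceeds the lowest bid among them. \emph{Reject} a demander of lowest rank at $x$, that is, raise her bid at $x$ by one and recompute her demand.

The rejected agent had the lowest bid, which was less than $n$. So bids stay in $\{1,\dots,n\}$, and the auction stops within $n(n-1)|\Omega|$ steps. By (S), an agent can stop demanding $x$ only when she is rejected at $x$.

\begin{lem}\label{lem:invariant}
Suppose that an agent is rejected at $x$ while her bid there is $\ell$ and her rank is $\kappa$. From then on, $x$ always has at least $\ell$ demanders of rank at least $\kappa$.
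\end{lem}

\begin{proof}
The claim holds just after the rejection, because there are at least $\ell$ other demanders and she had the lowest rank. Ranks never fall, so only a later rejection at $x$ of an agent of rank at least $\kappa$ could violate it. That agent bids at least $\ell$. Hence at least $\ell$ other demanders remain, and their ranks are at least hers.
\end{proof}

Let $s$ be the profile of final demands, and let $\beta$ now denote the final bids. The stopping rule gives
\begin{equation}\label{eq:in}
\beta_a(x)\ge m_s(x)\qquad\text{for }x\in s_a.
\end{equation}
If $a$ was ever rejected at $x$, Lemma \ref{lem:invariant}, applied to her last rejection there, gives
\begin{equation}\label{eq:out}
\beta_a(x)\le m_s(x)+1.
\end{equation}

\begin{lem}\label{lem:nash}
If \eqref{eq:out} also holds for the bids that were never raised, then $s$ is an equilibrium.
\end{lem}

\begin{proof}
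Agent $a$'s gain from deviating to $X$ is
\[
\sum_{x\in X\setminus s_a}r_a(x,m_s(x)+1)-\sum_{x\in s_a\setminus X}r_a(x,m_s(x))-C_a(X)+C_a(s_a).
\]
By \eqref{eq:in} and \eqref{eq:out}, this is at most her nominal gain, which is at most zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:auction}]
Run the auction with $z=o$ and all initial bids equal to one. By Lemma \ref{lem:nash}, the outcome $s$ is an equilibrium. Put $h(x)=\max\{m_s(x),\beta_a(x)\}$ if $a$ owns $x$, and $h(x)=\max\{m_s(x),1\}$ if $x$ has no owner. Then $1\le h\le n$ and $m_s\le h\le m_s+1$.

We claim that $\beta_a(y)\ge h(y)$ for $y\in s_a\setminus o_a$. If $h(y)=m_s(y)$, this is \eqref{eq:in}. Otherwise $y$ has an owner whose final bid is $m_s(y)+1\ge2$. That owner was once rejected at $y$ with bid $m_s(y)$ and rank $m_s(y)+\frac12$. By Lemma \ref{lem:invariant}, all $m_s(y)$ final demanders of $y$ have at least this rank. The rank of $a$ at $y$ is the integer $\beta_a(y)$, so $\beta_a(y)\ge m_s(y)+1=h(y)$.

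Now let $x\in o_a\setminus s_a$, so that $h(x)\ge\beta_a(x)$. Let $y\in s_a\setminus o_a$ and $T=s_a-y$. The set $T+x$ has a larger sum of $\varepsilon_a$ than $s_a$, so its nominal payoff is strictly lower. Thus
\begin{align*}
r_a(x,h(x))-C_a(T+x)&\le r_a(x,\beta_a(x))-C_a(T+x)\\
&<r_a(y,\beta_a(y))-C_a(T+y)\le r_a(y,h(y))-C_a(T+y),
\end{align*}
which is (i). If $|s_a|<K_a$, the same reasoning applies to the feasible set $s_a+x$. It gives $r_a(x,h(x))<C_a(s_a+x)-C_a(s_a)$, which is (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entry}]
Let $s$ be the given equilibrium of $G$. Let $z$ be the profile of $G'$ in which each old player searches the same locations as under $s$, and a new player is idle. Run the auction in $G'$ with reference profile $z$. The initial bid of $a$ at $x$ is $m_s(x)$ if $x\in z_a$, and $m_s(x)+1$ otherwise. These bids lie between one and the number of players of $G'$.

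We claim that each agent's initial demand contains $z_a$. This is trivial for a new player. For an unchanged agent, nominal payoffs equal true payoffs against $s$. So $z_a$ maximizes both the nominal payoff and the sum of $\varepsilon_a$.

It remains to consider an agent $a'$ whose cell is part of the cell of an old agent $a$ of player $i$. Let $D$ be her initial demand, let $p_x=r_{a'}(x,\beta_{a'}(x))$ at the initial bids, and suppose that $x\in z_{a'}\setminus D$. If $D$ contains some $y\notin s_a$, then the optimality of $s_a$ gives $p_x\ge p_y$. Exchanging $y$ for $x$ would then be preferred to $D$. Otherwise $D\subseteq s_a-x$, and
\[
p_x\ge\mu(\pi_a)\bigl(c_i(|s_a|)-c_i(|s_a|-1)\bigr)\ge\mu(\pi_{a'})\bigl(c_i(|D|+1)-c_i(|D|)\bigr).
\]
Then $D+x$ would be preferred to $D$. Both cases are contradictions, which proves the claim.

Thus $x$ starts with at least $m_s(x)$ demanders. It can lose one only through a rejection at $x$. A rejection leaves at least as many demanders as the rejected bid, which is at least $m_s(x)$. Hence the outcome $s'$ satisfies $m_{s'}\ge m_s$. A bid at $x$ that was never raised is at most $m_s(x)+1\le m_{s'}(x)+1$, so $s'$ is an equilibrium by Lemma \ref{lem:nash}.
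\end{proof}

\section{Proof of Theorem \ref{thm:tight} (Tightness)}\label{app:forest}

\paragraph{The Forest}
Fix $n$ and the numerical data of a chain with $m_0=1$: the values $w_j=w(x_j)$, the crowds $m_j$, and $e$. These determine $b_j$, $\theta_j$, $A$ and $B$.

Take any number of disjoint rooted trees of height $J$, in which every vertex of height $j\ge1$ has $b_j$ children. If there are $L$ leaves in total, then there are $L\theta_j$ vertices of height $j\ge1$. Each vertex of height $j$ is a location with expected social value $w_j$, except that the roots are not locations when $x_J=\bot$. The prior is uniform and all capacities are one.

Each non-root vertex $x$ has an agent, its \emph{climber}. Her cell consists of $x$ and its parent, or of $x$ alone if the parent is not a location. If $e=1$, each root has a \emph{resident}, whose cell is that root alone.

A leaf lies in one of these cells, a location of height $0<j<J$ lies in $b_j+1\le n$ of them, and a root that is a location lies in $m_J\le n$. We allocate the cells to $n$ players from the roots downward. When we reach a location, at most one of the cells containing it has been allocated, and we give the others to distinct remaining players. Each player thus receives disjoint cells.

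To complete a player's partition, group her remaining locations by height. This creates at most $n(J+1)$ further agents, the \emph{fillers}. If climbers search their own vertices and residents search the roots, the social payoff is $LA$. Hence
\begin{equation}\label{eq:opt}
\Uopt\ge LA.
\end{equation}

\begin{lem}\label{lem:forest}
Suppose that the payoffs in the forest satisfy the following conditions.
\begin{itemize}
\item[(F1)] A climber of height $j-1$ whose parent is a location strictly prefers the parent with crowd $m_j$ both to her own vertex with crowd $m_{j-1}$ and to idleness.
\item[(F2)] A climber whose parent is not a location strictly prefers idleness to her own vertex with crowd $m_{J-1}$. A resident strictly prefers searching, with any crowd, to idleness.
\end{itemize}
Then every equilibrium $s$ satisfies
\begin{equation}\label{eq:forest}
U(s)\le LB+n(J+1)w_0.
\end{equation}
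Suppose also that the preferences in (F1) hold weakly when the crowd at the parent is $n$. Then \eqref{eq:forest} holds for every profile in the support of every correlated equilibrium.
\end{lem}

\begin{proof}
In the correlated case, each assertion below refers to all profiles in the support. Consider two statements:
\begin{itemize}
\item[$(Q_j)$] A climber of height $j$ who searches her own vertex is in a crowd of at least $m_j$.
\item[$(P_j)$] Each location of height $j$ has a crowd of at least $m_j$, or is searched by the climbers of all its children.
\end{itemize}
Statement $(Q_0)$ holds because $m_0=1$. For $1\le j<J$, $(P_j)$ implies $(Q_j)$, because $b_j+1\ge m_j$.

Next we show that $(Q_{j-1})$ implies $(P_j)$. Suppose that $(P_j)$ fails at $y$ in some profile. Then the crowd at $y$ is below $m_j$, and the climber of some child does not search $y$. She is idle or, by $(Q_{j-1})$, in a crowd of at least $m_{j-1}$. By (F1) she gains strictly by moving to $y$, which is impossible in an equilibrium. In the correlated case, let her player always search $y$ in this cell and follow the recommendation in all other cells. By $(Q_{j-1})$ and the additional assumption, this rule loses nothing at any profile in the support. It gains strictly at the given profile, again a contradiction.

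Thus $(P_j)$ holds for $1\le j\le J$, and $(Q_j)$ holds for $0\le j<J$. By (F2), residents search, and climbers whose parents are not locations are idle. Each location of height $j\ge1$ has at least $b_j$ searchers, and a root that is a location has at least $b_J+e$. So the number of searches at positive heights is at least the number of residents plus the number of climbers whose parents are locations. Each agent makes at most one search. The number of searches at leaves is therefore at most the number of fillers, and \eqref{eq:forest} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Since $1\le t<\lambda(G)$, some chain with $m_0=1$ has $A>tB$. Build its forest. We specify each agent's net payoff from a search, conditional on her cell.

Suppose that $x_j\ne\bot$. Let $a=a_j$, let $T$ witness the $j$th comparison, and put
\[
g(m)=r_a(x_{j-1},m)-C_a(T+x_{j-1}),\qquad g'(m)=r_a(x_j,m)-C_a(T+x_j).
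\]
Consider a climber of height $j-1$. At her own vertex with crowd $m$, she gets $2$ if $g(m)>g(m_{j-1})$, and $1$ otherwise. At the parent with crowd $m$, she gets $2$ if $g'(m)>g(m_{j-1})$, and $1$ otherwise.

If $x_J=\bot$, a climber of height $J-1$ gets $1$ with a crowd below $m_{J-1}$, and $-1$ otherwise. Residents and fillers get $1$ from any search.

These payoffs are weakly decreasing in the crowd. To realize them, set $c_i(1)=2$ and let $v_i^m(x)=|\pi|(2+u)$, where $\pi$ is player $i$'s cell containing $x$ and $u$ is the prescribed net payoff. Call the resulting game $H$.

Every strict comparison of a climber between her two locations is also a strict comparison between the corresponding values of $g$ and $g'$. It is therefore a comparison of $a_j$ in $G$, with witness $T$. The only strict preferences for idleness have records $(w_{J-1},m;\bot)$ with $m\ge m_{J-1}$, and they occur only if $x_J=\bot$. These records belong to $P(G)$, because rewards are weakly decreasing. Residents and fillers have no comparisons. Hence $P(H)\subseteq P(G)$.

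Since $g'(m_j)>g(m_{j-1})$, all the assumptions of Lemma \ref{lem:forest} hold. For large $L$ we have $LA>t(LB+n(J+1)w_0)$, so \eqref{eq:opt} and \eqref{eq:forest} prove the first claim. An ordinal class that contains $G$ also contains $H$. Together with Theorem \ref{thm:main}, this gives the second claim.
\end{proof}

\section{Proof of Theorem \ref{thm:common} (Common Values)}\label{app:common}

For a sequence of crowds write $t_j=1/(m_1\cdots m_jf(m_j))$. Since $\rho>1$, any finite admissible sequence can be extended by repeating its last term forever. In particular, $\Sigma=\infty$ if and only if the constant sequence $1$ is the only admissible one.

\paragraph{Upper Bound}
Take a chain with $m_0=1$ in a game of the class. Rewards are positive and search is costless, so $\bot$ does not occur. Write $w_j=w(x_j)$ and rescale so that $w_0=1$. We have
\[
w_jf(m_j)>w_{j-1}f(m_{j-1})\qquad\text{and}\qquad w_j\le\rho w_{j-1}.
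\]
Hence $m_0,\dots,m_J$ is admissible and $w_j\ge1/f(m_j)$. As $b_j\le m_j$, it follows that $\theta_jw_j\ge t_j$.

Suppose that $e=1$, so that $m_J\ge2$. Extend the sequence by repeating $m_J$. Then
\[
\theta_Jw_J\ge t_J\,\frac{m_J}{m_J-1}=\sum_{j\ge J}t_j.
\]
Thus $B\ge\Sigma$, and $A=1+B\le(1+1/\Sigma)B$.

Suppose that $e=0$, so that $A-B\le1-t_J$. If $\Sigma=\infty$, then all $m_j=1$, so $t_J=1$ and $A\le B$. Otherwise, we can append to $m_1,\dots,m_J$ the terms $m'_1,m'_2,\dots$ of any admissible sequence, because $\rho f(m'_1)>1\ge f(m_J)$. Taking the infimum over the appended sequences gives
\[
\Sigma\le\sum_{j=1}^Jt_j+\frac{\Sigma}{m_1\cdots m_J}\le B+t_J\Sigma.
\]
Therefore $A-B\le1-t_J\le B/\Sigma$.

So $\lambda(G)\le1+1/\Sigma$, and Theorem \ref{thm:main} gives the upper bound.

\paragraph{Lower Bound}
We may assume that $\Sigma<\infty$. Let $V(m)$ be the infimum in \eqref{eq:sigma} when the initial condition is $m_0=m$. Then $V(m)\le V(1)=\Sigma$, and
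\[
V(m)=\min\left\{\frac{1/f(m')+V(m')}{m'}:\ 1\le m'\le n,\ \rho f(m')>f(m)\right\}.
\]
The minimand does not depend on $m$. The feasible set is an initial segment of $\{1,\dots,n\}$ that grows with $m$. So the largest minimizer $\tau(m)$ is weakly increasing in $m$.

Define $m_0=1$ and $m_j=\tau(m_{j-1})$. This sequence is admissible, and it increases strictly until it becomes constant. Iterating the equation for $V$ shows that every partial sum of $\sum_jt_j$ is at most $\Sigma$. Hence the sequence attains $\Sigma$. As $\Sigma$ is finite, $m_1\ge2$.

Let $J\ge1$ be the first index with $m_{J+1}=m_J$, and take $e=1$. For $1\le j<J$ we have $m_j<m_J\le n$, so $b_j=m_j$. Also $b_J=m_J-1\ge1$. Put
\[
w_j=\frac{(1+\delta)^j}{f(m_j)}\qquad(0\le j\le J).
\]
For small $\delta>0$, admissibility gives $w_{j-1}<w_j\le\rho w_{j-1}$.

Build the forest of Appendix \ref{app:forest} from these data, with costless search and $v_i^m=f(m)\vs$. A filler's cell contains locations of equal value, so the game belongs to $\mathcal G_n(f,\rho)$. Conditions (F1) and (F2) hold, because all rewards are positive and $w_jf(m_j)=(1+\delta)^j$ is strictly increasing. Letting $L\to\infty$ in \eqref{eq:opt} and \eqref{eq:forest} shows that the supremum of the price of stability is at least $A/B=1+1/B$. As $\delta\to0$,
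\[
B\longrightarrow\sum_{j=1}^{J-1}t_j+t_J\,\frac{m_J}{m_J-1}=\Sigma.
\]

\paragraph{The Explicit Formula}
Let $k_0=1$ and $k_j=\max\{m\le n:\rho f(m)>f(k_{j-1})\}$. By induction, every admissible sequence has $m_j\le k_j$. If $mf(m)$ is weakly increasing, then
\[
t_j=\frac1{m_1\cdots m_{j-1}\cdot m_jf(m_j)}
\]
is weakly decreasing in each of $m_1,\dots,m_j$, so $(k_j)$ minimizes every term. For $f(m)=1/m$, the constraint reads $m<\rho k_{j-1}$, and $t_j=1/(k_1\cdots k_{j-1})$. This gives \eqref{eq:equal}. \qed

\section{Proof of Proposition \ref{prop:hard} (NP-Completeness)}\label{app:hard}

The problem is in NP. Indeed, $\Uopt$ is the value of a maximum-weight matching of agents to locations, and the equilibrium conditions can be checked directly.

For hardness we reduce from 3-SAT. Fix a rational $\zeta$ with $2<\zeta\le\min\{\rho,3\}$. Each location has weight $1$, $2$ or $\zeta$. The prior is proportional to the weights, and $\vs\equiv1$. We measure payoffs in units of weight.
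\begin{itemize}
\item Each variable has two \emph{literal locations} of weight $\zeta$. Each of them is the singleton cell of a \emph{resident}. Together they form the cell of a \emph{selector}.
\item Each clause has three locations, of weights $1$, $2$ and $2$, and one agent for each of its three literals. That agent's cell consists of the three clause locations and the location of her literal.
\end{itemize}
Give each of these agents to a different player, and let $n$ be their number. Add $n$ \emph{spare locations} of each of the three weights. Complete each player's partition by grouping her remaining locations by weight. This creates $3n$ \emph{fillers}. The game belongs to $\mathcal G_n(f,\rho)$ and has polynomial size.

Some profile searches every location, so the socially optimal profiles are exactly those that do. Only the $3n$ fillers can search the $3n$ spare locations. In an optimal profile they must therefore take one each, and the three agents of each clause must then take one clause location each. In an equilibrium, residents and selectors are not idle. So in an optimal equilibrium each variable has one literal location with crowd two, whose literal we call true, and one with crowd one.

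Consider any profile of this form. Fillers and residents best-respond, and each selector gets $\zeta/2$ from either choice. A clause agent at a location of weight $2$ best-responds, since a deviation yields at most $\zeta/2<2$. The clause agent at the location of weight $1$ gets $1$, and she would also get $1$ at another clause location. At her literal location she would get $\zeta/3\le1$ if the literal is true, and $\zeta/2>1$ if it is false.

The profile is thus an equilibrium if and only if, in every clause, the location of weight $1$ is taken by the agent of a true literal. Such a profile exists if and only if the formula is satisfiable. \qed

\end{document}
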